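# Equidistribution and mixing at the optimal exponential rate for sequences of Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ be a composition of $n$ Hénon maps of degree $d$ from a compact family, and let $\psi T$ be a cut-off of a local positive closed current. Pal and Verma proved that the limit points of $d^{-n}F_n^*(\psi T)$ are multiples of the Green current. We identify the multiple and prove that the error is $O(n^3d^{-n})$, and $O(d^{-n})$ for volume-expanding maps. We also prove mixing of all orders at the rate $n^3d^{-n}$ for $C^2$ observables. The best previous mixing rate, for a single Hénon map, was $d^{-n/2}$. In both results the exponential rate $d^{-n}$ is optimal.

## 1. Introduction

Let $M$ be a compact metric space and let $\mathcal F=\{H_\lambda\}_{\lambda\in M}$ be a family of Hénon maps. Each $H_\lambda$ is a composition of a fixed number of maps
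$$(x,y)\mapsto (y,\;p_j(y)-a_jx),\qquad a_j\ne0,\quad \deg p_j=d_j\ge2 .$$
The coefficients are continuous in $\lambda$, and the $d_j$ are fixed. Put $d=\prod d_j$. We write $\mathrm d$ for the exterior derivative and $dd^c=\frac i\pi\partial\bar\partial$.

Let $(f_k)_{k\in\mathbb Z}$ be any sequence in $\mathcal F$. A one-sided sequence may be extended arbitrarily. For $k\le n$ put $F_{k,n}=f_{n-1}\circ\dots\circ f_k$, and put $F_n=F_{0,n}$. The Green functions, Green currents and equilibrium measures are
$$G_k^+=\lim_n d^{-n}\log^+|F_{k,k+n}|,\qquad G_k^-=\lim_n d^{-n}\log^+|F_{k-n,k}^{-1}|,$$
$$T_k^\pm=dd^cG_k^\pm,\qquad \mu_k=T_k^+\wedge T_k^- .$$
They satisfy $f_k^*T_{k+1}^+=d\,T_k^+$, $f_{k*}T_k^-=d\,T_{k+1}^-$ and $f_{k*}\mu_k=\mu_{k+1}$. A skew product over a map $\sigma:M\to M$ corresponds to $f_k=H_{\sigma^k\lambda}$ for $k\ge0$.

### Previous results

*Truncated currents.* Let $T$ be a positive closed $(1,1)$-current on an open set, and let $\psi\geq0$ be a test function on that set. For a single map, Bedford and Smillie [BS, Theorem 1.6] proved that $d^{-n}f^{n*}(\psi T)$ converges to a multiple of $T^+$. For skew products, the main theorem of Pal and Verma [PV1, Theorem 1.3] says that the set $S_\lambda(\psi,T)$ of limit points of $d^{-n}F_n^*(\psi T)$ is nonempty and consists of multiples of $T_0^+$. They obtain convergence when $\sigma$ is the identity or a contraction. These theorems give no rate.

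*Globally closed currents.* For positive closed currents on all of $\mathbb P^2$, with potentials bounded near the attracting point at infinity, the rate $nd^{-n}$ is known. It is due to Dinh and Sibony [DS, Theorem 6.6] for one map, and to Pal and Verma [PV2, Theorem 1.4] for sequences. The proofs use a global potential, which $\psi T$ does not have.

*Mixing.* For one map, Dinh [D] proved mixing at the rate $d^{-n/2}$ for $C^2$ observables. Bianchi and Dinh [BD, Theorem 1.2] treated $\kappa+1$ observables of class $C^s$, $0<s\le2$. Their rate is $d^{-q(s/2)^{\kappa+1}/2}$, where $q$ is the smallest time gap. For skew products, mixing without a rate is [PV2, Proposition 1.9].

### New results

**Theorem A.** Let $\Omega\subset\mathbb C^2$ be open, and let $Z\subset\Omega$ and $Z'\subset\mathbb C^2$ be compact. There is a constant $C=C(\mathcal F,\Omega,Z,Z')$ with the following property. Let $T$ be a positive closed $(1,1)$-current of mass at most $1$ on $\Omega$. Let $\psi$ be a $C^2$ function supported in $Z$, and $\varphi$ a $C^2$ form of bidegree $(1,1)$ supported in $Z'$. For any sequence in $\mathcal F$ and any $n\ge1$, put $c_n=\int\psi\,T\wedge T_n^-$. Then
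$$\big|\langle d^{-n}F_n^*(\psi T)-c_nT_0^+,\varphi\rangle\big|\le C\,n^3d^{-n}\,\|\psi\|_{C^2}\|\varphi\|_{C^2}.$$
If $|\det Df|>1$ for all $f\in\mathcal F$, the factor $n^3$ can be omitted.

This determines the limit set in the theorem of Pal and Verma for every $\sigma$. For $\xi=(\xi_1,\xi_2,\dots)\in M^{\mathbb N}$, let $T_\xi^-$ be the current $T_0^-$ of a sequence with $f_{-j}=H_{\xi_j}$. Let $\mathcal P(\lambda)\subset M^{\mathbb N}$ be the set of limit points of $(\sigma^{n-1}\lambda,\dots,\sigma\lambda,\lambda,\lambda,\dots)$ as $n\to\infty$.

**Corollary.** $S_\lambda(\psi,T)=\big\{\big(\int\psi\,T\wedge T_\xi^-\big)\,T_0^+:\ \xi\in\mathcal P(\lambda)\big\}$.

**Theorem B.** Let $\kappa\ge1$, let $0=n_0<n_1<\dots<n_\kappa$, and put $q=\min_j(n_{j+1}-n_j)$. For any sequence in $\mathcal F$ and any $C^2$ functions $\phi_j$ on $\mathbb C^2$,
$$\Big|\int\prod_{j=0}^\kappa\phi_j\circ F_{n_j}\,d\mu_0-\prod_{j=0}^\kappa\int\phi_j\,d\mu_{n_j}\Big|\le C(\mathcal F,\kappa)\,q^3d^{-q}\prod_j\|\phi_j\|_{C^2}.$$
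For $C^s$ functions with $0<s<2$, the left side is at most $C(\mathcal F,\kappa,s)\,q^{\kappa+3}d^{-qs/2}\prod_j\|\phi_j\|_{C^s}$.

**Theorem C (sharpness).** Let $d\ge2$.

1. Let $f(x,y)=(y,y^d-ax)$ with $|a|>1$, and let $T=[y=0]$. There are smooth compactly supported $\psi,\varphi$ with $\langle T^+,\varphi\rangle=0$ and $\langle f^{n*}(\psi T),\varphi\rangle\to c>0$.
2. If instead $0<|a|<1$, there are smooth compactly supported $\psi,\varphi$ and $c>0$ with $\langle T^+,\varphi\rangle=0$ and $\langle f^{n*}(\psi T),\varphi\rangle\ge cn$ for large $n$.
3. For every $0<\theta<1/d$, there are a Hénon map of degree $d$ and a smooth observable whose autocorrelations are not $O(\theta^n)$.

To my knowledge, Theorems A and B are new even for a single map. By Theorem C, the exponential rate $d^{-n}$ is optimal in both, and the volume-expanding case of Theorem A has exactly the right order. In the general case of Theorem A the best power of $n$ lies between $1$ and $3$. I do not determine it.

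### Method

In [BS] and [PV1], the boundary of the normalized current is bounded by $d^{-n/2}$ using the Cauchy–Schwarz inequality. We use instead three norms that an automorphism of a complex surface preserves:

- the mass of $(2,2)$-forms;
- the $L^2$ norm of $(2,0)$-forms;
- the sup norm of functions.

Hodge theory links each to the next by an operator of order $-2$. In real dimension four both links are critical Sobolev embeddings, so each loses only a logarithmic factor.

Telescoping sums of potentials are standard in this subject, as is trading exponential derivative bounds for powers of $n$; see [DS]. Mixing rates have been related to the action on forms and cohomology for real hyperbolic systems; see [BKL, G].

## 2. Preliminaries

Fix a closed ball $B\subset\mathbb C^2$. Constants $C$, and those implicit in $\lesssim$, may depend on $\mathcal F$, $B$ and other fixed data. They never depend on the sequence or on time indices.

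### 2.1. Geometry

Let $X=\mathbb P^2$, $\ell=\frac12\log(1+|z|^2)$ and $\omega=dd^c\ell$, so that $\int_X\omega^2=1$. Norms on $X$ refer to the Fubini–Study metric.

Let $L_\infty$ be the line at infinity, $I^+=[1:0:0]$ and $I^-=[0:1:0]$. For $f\in\mathcal F$, the map $f^{\pm1}$ is holomorphic on $X\setminus\{I^\pm\}$ and sends $L_\infty\setminus\{I^\pm\}$ to $I^\mp$. Its derivatives are bounded on compact subsets of $X\setminus\{I^\pm\}$, uniformly in $f$.

After exchanging $x$ and $y$, the inverses of the maps in $\mathcal F$ form a family of the same kind. We call this symmetry *time reversal*.

Put $U_r=\{|x/y|<r,\ |1/y|<c_0r\}$, a neighbourhood of $I^-$. Near $I^-$, an elementary factor $(x,y)\mapsto(x',y')$ satisfies $x'/y'=O(|y|^{-1})$ and $1/y'=O(|y|^{-2})$. Hence, for a small fixed $c_0$ and all small $r$, we have $f(U_r)\subset U_{r/2}$. Symmetrically, $I^+$ has neighbourhoods $N_r$ with $f^{-1}(N_r)\subset N_{r/2}$.

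Define $J_f\ge0$ by $f^*\omega^2=J_f^2\,\omega^2$. It vanishes at $I^-$. Fix $r$ so small that $\overline{U_r}$, $\overline{N_r}$ and $B$ are disjoint and $J_f\le\frac12$ on $U_r$ for all $f\in\mathcal F$. Put
$$W_0=X\setminus U_r,\quad W=X\setminus U_{r/2},\quad N=N_r,\quad N'=N_{r/2},\quad N''=N_{r/4}.$$
Then $B\subset W_0$ and $f^{-1}(W)\subset W_0$. Fix smooth functions $\chi_0,\dots,\chi_3:X\to[0,1]$ supported in $W$, with $\chi_0=1$ near $W_0$ and $\chi_{i+1}=1$ near $\operatorname{supp}\chi_i$.

We recall the standard facts on Green functions (compare [DS, PV2]). The function $g_i=d^{-1}\ell\circ f_i^{-1}-\ell$ is smooth on $X\setminus\{I^-\}$, and
$$G_k^--\ell=\sum_{j\ge0}d^{-j}\,g_{k-j-1}\circ F_{k-j,k}^{-1}.\tag{1}$$
Outside any fixed neighbourhood of $I^-$, the $j$-th term is $O(d^{-j})$ and has Lipschitz constant $O(e^{Cj})$. Together with time reversal, this gives:

**(G)** The functions $h_k^\pm=\ell-G_k^\pm$ are uniformly bounded and uniformly Hölder on each compact subset of $X\setminus\{I^\pm\}$.

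We write $\gamma\in(0,1]$ for a Hölder exponent valid on the finitely many compact sets used below.

On $U_r\cap\mathbb C^2$ the function $G_k^+=\lim d^{-n}\log|y\circ F_{k,k+n}|$ is pluriharmonic. Thus $T_k^+$ vanishes on $f_k^{-1}(U_r)$, and likewise $T_k^-$ vanishes on $N_r$. These two sets cover a fixed neighbourhood of $L_\infty$. So the $\mu_k$ are supported in a fixed ball, and they have mass one by Bézout's theorem for currents.

### 2.2. Analysis

Write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s(X)$, with $\|\cdot\|_0$ the $L^2$ norm. Since $\dim_{\mathbb R}X=4$, we have $H^{j+3}\subset C^j$ and $L^1\subset H^{-3}$.

We use the following standard facts [T] about a classical pseudodifferential operator $\mathsf A$ of order $-j$ on $X$.

**(E1)** $\mathsf A$ maps $H^s$ boundedly to $H^{s+j}$. If $\chi,\chi'$ are smooth and $\chi'=1$ near $\operatorname{supp}\chi$, then $\chi\mathsf A(1-\chi')$ has a smooth kernel. Hence, for all $s,t$,
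$$\|\chi\mathsf Aw\|_{s+j}\lesssim\|\chi'w\|_s+\|w\|_{-t}.$$
The same holds in the Sobolev spaces $W^{s,p}$, $1<p<\infty$. In particular, if $w=0$ on $N$, then $\|\mathsf Aw\|_{C^l(N')}\lesssim\|w\|_{-t}$ for all $l,t$.

**(E2)** For $j=1,2$, the kernel of $\mathsf A$ is $O(\operatorname{dist}^{j-4})$. In particular $\mathsf A$ is bounded on $L^1$.

We also use two inequalities of Brezis–Gallouet type [BG]. For $L\ge1$,
$$\|w\|_{-2}\lesssim\sqrt L\,\|w\|_{L^1}+e^{-L}\|w\|_0,\qquad \|w\|_{L^\infty}\lesssim\sqrt L\,\|w\|_2+e^{-L}\|w\|_3.\tag{2}$$
To prove them, localize to $\mathbb R^4$ and split the Fourier transform at $|\xi|=e^L$. We have $\int_{|\xi|\le e^L}(1+|\xi|^2)^{-2}\lesssim L$. With $|\hat w|\le\|w\|_{L^1}$ this gives the first inequality. With Cauchy–Schwarz and $\int_{|\xi|>e^L}|\xi|^{-6}\lesssim e^{-2L}$ it gives the second.

### 2.3. Hodge theory

The Green operators $\mathsf G_{\bar\partial}$ and $\mathsf G_{\mathrm d}$ of the Hodge Laplacians are classical pseudodifferential operators of order $-2$. Put $\mathsf K=\bar\partial^*\mathsf G_{\bar\partial}$, which has order $-1$. Since $H^{2,0}(X)=H^{2,1}(X)=0$, currents $\tau$ of bidegree $(2,0)$ and $\eta$ of bidegree $(2,1)$ satisfy
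$$\tau=\mathsf K\bar\partial\tau,\qquad \eta=\bar\partial\mathsf K\eta+\mathsf K\bar\partial\eta.\tag{3}$$

For a $(1,1)$-current $S$, put $m(S)=\int S\wedge\omega$. Let $\mathsf QS$ be the solution $u$ with mean zero of the Poisson equation
$$dd^cu\wedge\omega=S\wedge\omega-m(S)\,\omega^2.$$
The operator $\mathsf Q$ has order $-2$. Put $\Pi S=m(S)\,\omega+dd^c\mathsf QS$.

The remainder $R=S-\Pi S$ satisfies $R\wedge\omega=0$, hence $*R=-R$. Therefore $\mathrm dR=\mathrm dS$ and $\mathrm d^*R=*\,\mathrm dS$. Also $R$ is orthogonal to $\omega$, which spans the harmonic $2$-forms. It follows that
$$S-\Pi S=\mathsf P(\mathrm dS),\qquad\text{where }\mathsf P=\mathsf G_{\mathrm d}\circ(\mathrm d^*+\mathrm d\circ *)\text{ has order }-1.\tag{4}$$
In particular $\Pi S=S$ when $S$ is closed.

### 2.4. Push-forward

Let $f\in\mathcal F$, and let $\pi_1,\pi_2$ be the two projections from a desingularization of its graph. For a smooth form $w$ on $X$, put $f_*w=\pi_{2*}\pi_1^*w$. This operation commutes with $\partial$ and $\bar\partial$. The current $f_*w$ is the $L^1$ form $(f^{-1})^*w$, which is smooth outside $I^-$. If $w$ is a closed $(1,1)$-form, then $m(f_*w)=d\,m(w)$.

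**Lemma 1.** Let $w$ be a smooth form on $X$ of bidegree $(2,0)$, $(2,1)$ or $(1,1)$. The following hold uniformly in $f\in\mathcal F$.

(a) $\|f_*w\|_{L^1}\lesssim\|w\|_{L^1}+\|w\|_{C^0(N')}$ and $\|f_*w\|_{-6}\lesssim\|w\|_{-3}+\|w\|_{C^0(N')}$.

(b) $\|\chi_3f_*w\|_s\lesssim\|\chi_0w\|_s+\|w\|_{C^1(N')}$ for $s=-1,0,1$. The same holds with $W^{s,p}$ in place of $H^s$.

(c) $\|f_*w\|_{C^l(N')}\lesssim\|w\|_{C^l(N')}$ for each $l$.

(d) If $w$ has bidegree $(2,0)$, then
$$\|\chi_2f_*w\|_0\le\|\chi_2w\|_0,\qquad \|f_*w\|_{L^1}\le\tfrac12\|w\|_{L^1}+C\|\chi_2w\|_0 .$$

*Proof.* Fix $\zeta\in C_c^\infty(N')$ equal to $1$ near $I^+$.

(a) Let $\phi$ be a test form of complementary bidegree. It has degree at most two, so $|f^*\phi|\lesssim(1+|Df|^2)\|\phi\|_{C^0}$. Also $\int|Df|^2\omega^2\lesssim\int f^*\omega\wedge\omega=d$. Therefore
$$\Big|\int\zeta w\wedge f^*\phi\Big|\lesssim\|w\|_{C^0(N')}\|\phi\|_{C^0}.$$
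On the other hand, $\|(1-\zeta)f^*\phi\|_{C^l}\lesssim\|\phi\|_{C^l}$. Use this with $l=0$ for the first bound, and with $l=3$ and $H^6\subset C^3$ for the second.

(b), (c) The derivatives of $f^{-1}$ are uniformly bounded on $W$, and $f^{-1}(N')\subset N'$. This gives (c) and the bound $\|\chi_3f_*(\zeta w)\|_{C^1}\lesssim\|w\|_{C^1(N')}$. Next,
$$\chi_3f_*((1-\zeta)w)=f_*(\zeta_f\,\chi_0w),\qquad \zeta_f=(1-\zeta)\cdot(\chi_3\circ f).$$
Every $f$ maps a fixed neighbourhood of $L_\infty\cap\operatorname{supp}(1-\zeta)$ into $U_{r/2}$. So the $\zeta_f$ are supported in a fixed compact subset of $\mathbb C^2$, and they have uniformly bounded derivatives. Near that compact set, $f$ is a diffeomorphism with uniform bounds, so it acts boundedly on all the Sobolev spaces in question. This proves (b).

(d) For a $(2,0)$-form, $|w|^2\omega^2$ is a fixed multiple of $w\wedge\bar w$. Hence $\|\chi_2f_*w\|_0=\|(\chi_2\circ f)w\|_0$. The first bound follows from $\chi_2\circ f\le\mathbf 1_{W_0}\le\chi_2$.

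By change of variables, $\|f_*w\|_{L^1}=\int|w|J_f\,\omega^2$. On $U_r$ use $J_f\le\frac12$. On $W_0$ use Cauchy–Schwarz and $\int J_f^2\omega^2=1$. ∎

## 3. The main estimate

Call a smooth real $(1,1)$-form $\alpha$ supported in $B$ *normalized* if the $L^1$ norms of $\alpha$, $\mathrm d\alpha$ and $dd^c\alpha$ are at most $1$. For $\Lambda\ge1$, call it *$\Lambda$-admissible* if in addition
$$\|\mathrm d\alpha\|_{-1}\le\sqrt\Lambda,\qquad\|\mathsf Q\alpha\|_{L^\infty}\le\Lambda,\qquad\|\alpha\|_{C^2}\le e^\Lambda .$$
Put
$$E_n(\alpha,\beta)=\int F_{n*}\alpha\wedge\beta-d^n\langle T_0^+,\alpha\rangle\langle T_n^-,\beta\rangle .$$

**Proposition 2.**

(i) If $\alpha,\beta$ are $\Lambda$-admissible and $1\le n\le\Lambda$, then $|E_n(\alpha,\beta)|\lesssim n^2\Lambda$.

(ii) Suppose that $|\det Df|\le\delta<1$ for all $f\in\mathcal F$. If $\alpha,\beta$ are normalized and $\|\beta\|_{C^2}\le1$, then $|E_n(\alpha,\beta)|\lesssim1$.

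### 3.1. Two recursions

Let $\alpha,\beta$ be normalized. The form $\alpha_k=F_{k*}\alpha$ is smooth and compactly supported in $\mathbb C^2$. It vanishes on $N$, because $F_k^{-1}(N)\subset N$. Put
$$\nu_k=\bar\partial\partial\alpha_k,\qquad\eta_k=\mathsf K\nu_k,\qquad\Theta_k=\mathsf K\partial\alpha_k .$$
These are smooth forms on $X$, of bidegrees $(2,2)$, $(2,1)$ and $(2,0)$. By (3),
$$\partial\alpha_k=\bar\partial\Theta_k+\eta_k.\tag{5}$$
Apply $\mathsf Kf_{k*}$ to (5) and use (3) again. This gives the first recursion:
$$\Theta_{k+1}=f_{k*}\Theta_k+\tau_{k+1},\qquad\text{where }\tau_{k+1}=\mathsf Kf_{k*}\eta_k.\tag{6}$$
We also put $\tau_0=\Theta_0$.

Since $\nu_k=F_{k*}\nu_0$ has top degree, $\|\nu_k\|_{L^1}=\|\nu_0\|_{L^1}\lesssim1$. It also vanishes on $N$. So (E1), (E2) and Lemma 1(a),(c) give, for each $l$,
$$\|\eta_k\|_{L^1}+\|\eta_k\|_{C^l(N')}\lesssim1,\qquad\|f_{k*}\eta_k\|_{L^1}\lesssim 1,\qquad\|\tau_k\|_{L^1}+\|\tau_k\|_{C^0(N'')}\lesssim1.\tag{7}$$

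Next put $R_k=\alpha_k-\Pi\alpha_k=\mathsf P(\mathrm d\alpha_k)$, which is smooth on $X$. Define
$$\Xi_0=\alpha,\quad\Xi_{k+1}=f_{k*}R_k,\qquad e_k=m(\Xi_k),\quad v_k=\mathsf Q\,\Xi_k,\quad w_k=v_k+e_kh_k^- .$$
We have $\alpha_{k+1}=f_{k*}\Pi\alpha_k+\Xi_{k+1}$, and the first summand is closed. Applying $\Pi$ gives the second recursion:
$$\Pi\alpha_{k+1}=f_{k*}\Pi\alpha_k+\Pi\,\Xi_{k+1}.$$
In particular $m(\alpha_n)=\sum_{k\le n}d^{n-k}e_k$. On $\mathbb C^2$ we have $\Pi\,\Xi_k=e_kT_k^-+dd^cw_k$. Iterating the recursion, we get on $\mathbb C^2$
$$\alpha_n=m(\alpha_n)\,T_n^-+\sum_{k=0}^ndd^c\big(w_k\circ F_{k,n}^{-1}\big)+R_n .$$

The function $h_n^+$ is uniformly bounded outside $N$, so
$$m(\alpha_n)=\langle T_n^+,\alpha_n\rangle+\int h_n^+\,dd^c\alpha_n=d^n\langle T_0^+,\alpha\rangle+O(1).$$
Also $\langle T_n^-,\beta\rangle=\int G_n^-\,dd^c\beta=O(1)$. We conclude that
$$E_n(\alpha,\beta)=\sum_{k=0}^n\int\big(w_k\circ F_{k,n}^{-1}\big)\,dd^c\beta+\int R_n\wedge\beta+O(1).\tag{8}$$

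### 3.2. Proof of (i)

Throughout, $k\le n\le\Lambda$. The maps $f^{-1}$ send $W$ into itself with uniformly bounded derivatives, so
$$\|\alpha_k\|_{C^2(W)}\le e^{C\Lambda}.\tag{9}$$

*Step 1: the boundary of $\alpha_k$.* The first inequality in (2), with $L$ a large multiple of $\Lambda$, and (9) give $\|\chi_3\nu_k\|_{-2}\lesssim\sqrt\Lambda$. Apply in turn (E1), Lemma 1(b) and (E1), using (7) for the lower-order terms. We obtain
$$\|\chi_2\eta_k\|_{-1}\lesssim\sqrt\Lambda,\qquad\|\chi_3f_{k*}\eta_k\|_{-1}\lesssim\sqrt\Lambda,\qquad\|\chi_2\tau_{k+1}\|_0\lesssim\sqrt\Lambda .$$
By admissibility, $\|\Theta_0\|_0\lesssim\sqrt\Lambda$. By (6) and Lemma 1(d),
$$\|\chi_2\Theta_{k+1}\|_0\le\|\chi_2\Theta_k\|_0+C\sqrt\Lambda,$$
$$\|\Theta_{k+1}\|_{L^1}\le\tfrac12\|\Theta_k\|_{L^1}+C\|\chi_2\Theta_k\|_0+C .$$
Hence $\|\chi_2\Theta_k\|_0+\|\Theta_k\|_{L^1}\lesssim n\sqrt\Lambda$. Since $\alpha_k$ is real, (5) yields
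$$\|\chi_1\mathrm d\alpha_k\|_{-1}+\|\mathrm d\alpha_k\|_{-4}\lesssim n\sqrt\Lambda.\tag{10}$$

*Step 2: the potentials.* Recall that $R_k=\mathsf P(\mathrm d\alpha_k)$ and that $\mathrm d\alpha_k=0$ on $N$. By (E1), (9) and (10),
$$\|\chi_0R_k\|_0+\|R_k\|_{-3}+\|R_k\|_{C^1(N')}\lesssim n\sqrt\Lambda,\qquad\|\chi_0R_k\|_1\le e^{C\Lambda}.\tag{11}$$
For $1\le k\le n$, Lemma 1(a),(b) then gives
$$\|\chi_3\Xi_k\|_0+\|\Xi_k\|_{-6}\lesssim n\sqrt\Lambda,\qquad\|\chi_3\Xi_k\|_1\le e^{C\Lambda}.$$
Applying (E1) to $\mathsf Q$, we get
$$|e_k|+\|\chi_2v_k\|_2\lesssim n\sqrt\Lambda,\qquad\|\chi_2v_k\|_3\le e^{C\Lambda}.$$
The second inequality in (2), together with (G), shows that $\sup_{W_0}|w_k|\lesssim n\Lambda$. For $k=0$ this bound holds by admissibility. Since $F_{k,n}^{-1}(B)\subset W_0$, the sum in (8) is $O(n^2\Lambda)$.

*Step 3: the remainder.* Write $\beta=m(\beta)\omega+dd^c\mathsf Q\beta+R'$, with $R'=\mathsf P(\mathrm d\beta)$. By (E1) and admissibility, $\|R'\|_0\lesssim\sqrt\Lambda$ and $\|(1-\chi_0)R'\|_3\lesssim1$. We have $R_n\wedge\omega=0$ and $dd^cR_n=dd^c\alpha_n$. Thus
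$$\int R_n\wedge\beta=\int\mathsf Q\beta\;dd^c\alpha_n+\int\chi_0R_n\wedge R'+\int R_n\wedge(1-\chi_0)R' .$$
The first term is $O(\Lambda)$. By (11), the other two are $O(n\Lambda)$ and $O(n\sqrt\Lambda)$. With (8), this proves (i). ∎

### 3.3. Proof of (ii)

Let $dV$ be Lebesgue measure on $\mathbb C^2$, so that $\omega^2$ is a constant multiple of $e^{-6\ell}dV$. Let $F=F_{j,k}$ and $\Delta=|\det DF|\le\delta^{k-j}$. Then $J_F=\Delta\,e^{3\ell-3\ell\circ F}$.

The map $F$ sends $\mathbb C^2\setminus N''$ into itself. On this set, (G) gives
$$\ell\circ F\ge G_k^+\circ F-C\ge G_j^+-C\ge\ell-2C,$$
so $J_F\lesssim\Delta$ there. By Hölder's inequality,
$$\int J_F\,\omega^2\lesssim\Delta\,\|e^{-3\ell}\|_{L^{3/2}(dV)}\,\|e^{-3\ell\circ F}\|_{L^3(dV)}\lesssim\Delta^{1/3}.$$
With (7), these two bounds give $\|F_*\tau_j\|_{L^1}=\int|\tau_j|J_F\,\omega^2\lesssim\delta^{(k-j)/3}$. By (6), $\Theta_k=\sum_{j\le k}(F_{j,k})_*\tau_j$ on $\mathbb C^2$. Hence $\|\Theta_k\|_{L^1}\lesssim1$.

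Take $p=5/4$. Then $L^1\subset W^{-1,p}$, by duality with $W^{1,5}\subset C^0$. Using (5), (E1) and Lemma 1, we obtain the following bounds in turn, uniformly in $k\geq0$ and for each $l$.

- $\mathrm d\alpha_k$ is bounded in $W^{-2,p}$ and in $H^{-4}$.
- $R_k$ is bounded in $W^{-1,p}$, in $H^{-3}$ and in $C^l(N')$.
- $\chi_3\Xi_k$ is bounded in $W^{-1,p}$, and $\Xi_k$ is bounded in $H^{-6}$ and in $C^l(N')$.
- $e_k$ is bounded, and $v_k$ is bounded in $L^1(W_0)$ and in $C^1(N'')$.

In particular $\int R_n\wedge\beta=O(1)$. Subtracting the constant $w_k(I^+)$ from $w_k$ does not change (8). So by (G) we may assume that
$$\|w_k\|_{L^1(W_0)}\lesssim1,\qquad|w_k|\lesssim\operatorname{dist}(\cdot,I^+)^\gamma\ \text{ on }N''.$$

Let $k<n$, $z\in B$ and $z'=F_{k,n}^{-1}(z)$. Suppose that $|z'|>t\ge t_0$, where $t_0$ is a large constant. Since $f_k^{-1}$ has degree $d$, the point $f_k(z')\in W_0$ has norm $\gtrsim t^{1/d}$. It is therefore within distance $O(t^{-1/d})$ of $L_\infty\cap W$. The map $f_k^{-1}$ is uniformly Lipschitz on $W$ and sends $L_\infty\cap W$ to $I^+$. Hence $\operatorname{dist}(z',I^+)\lesssim t^{-1/d}$.

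On the part of $B$ where $|z'|\le t$, change variables to $z'$ and use $dV\lesssim t^6\omega^2$. Altogether,
$$\int_B|w_k\circ F_{k,n}^{-1}|\,dV\lesssim\delta^{2(n-k)}t^6+t^{-\gamma/d}.$$
With $t=t_0\delta^{-(n-k)/6}$, the right side decays geometrically in $n-k$. The term $k=n$ is $O(1)$. Since $dd^c\beta$ is bounded, the sum in (8) is $O(1)$. ∎

## 4. Proof of Theorem A

For a positive closed $(1,1)$-current $T$ and a real $C^2$ function $\psi$ with compact support in the domain of $T$, put
$$[\psi]_T=\|\psi\|_{C^0}+\operatorname{mass}(dd^c\psi\wedge T).$$
Integration by parts gives
$$\int\mathrm d\psi\wedge d^c\psi\wedge T=-\int\psi\,dd^c\psi\wedge T\le[\psi]_T^2.\tag{12}$$
The Leibniz rule and Cauchy–Schwarz then give, with an absolute constant,
$$[\psi\psi']_T\lesssim[\psi]_T[\psi']_T\tag{13}$$
(compare [BD, Lemma 2.6]).

Let $\rho_\varepsilon$ be a standard radial mollifier on $\mathbb C^2$, supported in the ball of radius $\varepsilon$.

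**Lemma 3.** Let $\Omega,Z,T$ be as in Theorem A, and suppose that $B$ contains the $1$-neighbourhood of $Z$. Let $\psi$ be supported in $Z$, with $[\psi]_T\le1$. Let $\Lambda\ge1$ and $\varepsilon=e^{-\Lambda/6}$. Then $C^{-1}(\psi T)*\rho_\varepsilon$ is $\Lambda$-admissible, with $C=C(\Omega,Z,B)$.

*Proof.* Let $\mathfrak m$ be the Euclidean trace measure of $T$, restricted to $Z$. By Lelong's monotonicity formula, every ball of radius $t$ has $\mathfrak m$-measure $O(t^2)$. Put $k_\varepsilon(z)=\max(|z|,\varepsilon)^{-2}$. Summing over dyadic shells gives
$$\sup_z\int k_\varepsilon(z-z')\,d\mathfrak m(z')\lesssim\Lambda.\tag{14}$$
The convolutions of $|z|^{-2}$ with $\rho_\varepsilon$ and with $\rho_\varepsilon*\rho_\varepsilon$ are both $O(k_\varepsilon)$.

Write $\mathrm d(\psi T)=\mathrm d\psi\wedge T=b\,\mathfrak m$, where $b$ is a measurable $3$-form. At $\mathfrak m$-almost every point, diagonalize the density of $T$. Its eigenvalues $t_1,t_2$ are nonnegative and bounded. In these unitary coordinates,
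$$|b|^2\lesssim t_1^2|\psi_{z_2}|^2+t_2^2|\psi_{z_1}|^2\lesssim t_1|\psi_{z_2}|^2+t_2|\psi_{z_1}|^2 .$$
Up to a constant, the last expression is the density of $\mathrm d\psi\wedge d^c\psi\wedge T$. So $\int|b|^2d\mathfrak m\lesssim1$ by (12).

Let $\beta=(\psi T)*\rho_\varepsilon$. It follows that $\beta$, $\mathrm d\beta$ and $dd^c\beta$ are bounded in $L^1$. Also $\|\beta\|_{C^2}\lesssim\varepsilon^{-6}=e^\Lambda$. By (E2) and (14), $\|\mathsf Q\beta\|_{L^\infty}\lesssim\Lambda$.

Finally, for forms supported in $B$, the squared $H^{-1}$ norm is bounded by the Newtonian energy of the coefficients, whose kernel in $\mathbb R^4$ is $|z|^{-2}$. Therefore
$$\|\mathrm d\beta\|_{-1}^2\lesssim\iint|b(z)|\,|b(z')|\,k_\varepsilon(z-z')\,d\mathfrak m(z)\,d\mathfrak m(z')\lesssim\Lambda .$$
The last step uses $2|b(z)||b(z')|\le|b(z)|^2+|b(z')|^2$ and (14). ∎

*Proof of Theorem A.* Choose $B$ to contain the $1$-neighbourhood of $Z\cup Z'$. We may assume that $\psi$ and $\varphi$ are real, with $C^2$ norms at most $1$. By approximation we may also take $\varphi$ smooth and supported in $B$. A fixed multiple of $\varphi$ is then $\Lambda$-admissible for every $\Lambda\ge1$, and $[\psi]_T\lesssim1$.

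Put $\beta=(\psi T)*\rho_\varepsilon$. Since $\|F_{n*}\varphi\|_{C^1(B)}\le e^{Cn}$,
$$\int F_{n*}\varphi\wedge\beta=\langle F_n^*(\psi T),\varphi\rangle+O(e^{Cn}\varepsilon).$$
By (G),
$$\langle T_n^-,\beta\rangle=\int(G_n^-*\rho_\varepsilon)\,dd^c\psi\wedge T=c_n+O(\varepsilon^\gamma).$$
Consequently
$$\langle F_n^*(\psi T)-d^nc_nT_0^+,\varphi\rangle=E_n(\varphi,\beta)+O(e^{Cn}\varepsilon^\gamma).$$
Take $\varepsilon=e^{-\Lambda/6}$ and $\Lambda=C'n$, with $C'\geq1$ so large that the last error is $O(1)$. Lemma 3 and Proposition 2(i) give $E_n(\varphi,\beta)=O(n^3)$. Dividing by $d^n$ proves the first assertion.

Suppose now that $|\det Df|>1$ on $\mathcal F$. Time reversal replaces $f_k$ by $f_{n-1-k}^{-1}$ and exchanges the two arguments of $E_n$. By compactness, the reversed family satisfies the hypothesis of Proposition 2(ii). Hence $E_n(\varphi,\beta)=O(1)$. ∎

*Proof of the Corollary.* Put $f_k=H_\lambda$ for $k<0$. By (1), the function $c(\xi)=\int\psi\,T\wedge T_\xi^-$ is continuous on the compact space $M^{\mathbb N}$. We have $c_n=c(\sigma^{n-1}\lambda,\dots,\lambda,\lambda,\dots)$. So the set of limit points of $(c_n)$ is $c(\mathcal P(\lambda))$, and Theorem A gives the result. ∎

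## 5. Proof of Theorem B

Let $B_0$ be a closed ball containing the $1$-neighbourhood of the supports of all the $\mu_k$. Let $B$ contain the $2$-neighbourhood of $B_0$.

**Lemma 4.** Let $b,n\ge1$. Let $\Phi,\Psi$ be real $C^2$ functions supported in $B_0$. Suppose that $[\Phi]_{T_0^-}\le1$, that $[\Psi]_{T_n^+}\le1$, and that both have $C^2$ norm at most $e^{bn}$. Then
$$\big|\mu_0(\Phi\cdot\Psi\circ F_n)-\mu_0(\Phi)\,\mu_n(\Psi)\big|\le C_b\,n^3d^{-n}.$$

*Proof.* Put $\alpha=(\Phi T_0^-)*\rho_\varepsilon$ and $\beta=(\Psi T_n^+)*\rho_\varepsilon$, with $\varepsilon\le 1$. As in Section 4,
$$\langle T_0^+,\alpha\rangle=\mu_0(\Phi)+O(\varepsilon^\gamma),\qquad\langle T_n^-,\beta\rangle=\mu_n(\Psi)+O(\varepsilon^\gamma).$$
For $s,t\in\mathbb C^2$ with $|s|,|t|\le\varepsilon$, define
$$u_s(z)=G_0^-(F_n^{-1}z-s),\qquad u'_t(z)=G_n^+(z-t),\qquad\xi_{s,t}(z)=\Phi(F_n^{-1}z-s)\,\Psi(z-t),$$
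$$I(s,t)=\int\xi_{s,t}\,dd^cu_s\wedge dd^cu'_t .$$
Then $\int F_{n*}\alpha\wedge\beta$ is the average of $I(s,t)$ against $\rho_\varepsilon(s)\rho_\varepsilon(t)$. For smooth potentials this is Fubini's theorem. The general case follows by approximating the potentials locally uniformly by smooth plurisubharmonic functions. By invariance, $I(0,0)=d^n\mu_0(\Phi\cdot\Psi\circ F_n)$.

The Euclidean $1$-neighbourhood of $W_0\cap\mathbb C^2$ stays away from $I^-$, and $\ell$ is Lipschitz. So (G) gives, on $B$,
$$|u_s-u_0|+|u'_t-u'_0|\lesssim\varepsilon^\gamma,\qquad|u_s|\lesssim d^n,\qquad|u'_t|\lesssim1 .$$
With $\xi=\xi_{0,0}$, we also have $|\xi_{s,t}-\xi|\lesssim e^{bn}\varepsilon$ and $\|\xi\|_{C^2}\le e^{C_bn}$. Integration by parts gives
$$I(s,t)-I(0,0)=\int(\xi_{s,t}-\xi)\,dd^cu_s\wedge dd^cu'_t+\int(u_s-u_0)\,dd^c\xi\wedge dd^cu'_t+\int(u'_t-u'_0)\,dd^c\xi\wedge dd^cu_0 .$$
By the Chern–Levine–Nirenberg inequalities, this is $O(e^{C_bn}\varepsilon^\gamma)$. Hence
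$$d^n\big(\mu_0(\Phi\cdot\Psi\circ F_n)-\mu_0(\Phi)\mu_n(\Psi)\big)=E_n(\alpha,\beta)+O(e^{C_bn}\varepsilon^\gamma).$$
Take $\varepsilon=e^{-\Lambda/6}$ and $\Lambda=C_b'n$, with $C_b'$ large. The currents $T_k^\pm$ have uniformly bounded mass on $B$. So Lemma 3 and Proposition 2(i) bound the right side by $C_bn^3$. ∎

*Proof of Theorem B.* After multiplying by a cut-off, we may assume that the $\phi_j$ are real, supported in $B_0$, and of $C^2$ norm at most $1$. We use induction on $\kappa$, the case $\kappa=0$ being trivial.

Let $n=n_{i+1}-n_i$ be the *largest* gap, and put
$$\Phi=\prod_{j\le i}\phi_j\circ F_{n_j,n_i}^{-1},\qquad\Psi=\prod_{j>i}\phi_j\circ F_{n_{i+1},n_j}.$$
Both are supported in $B_0$. Their $C^2$ norms are at most $e^{C_\kappa n}$, as in (9) and its time reversal, because $n_\kappa\le\kappa n$.

By the invariance of the Green currents, for $j\le i$,
$$[\phi_j\circ F_{n_j,n_i}^{-1}]_{T_{n_i}^-}\le[\phi_j]_{T_{n_j}^-}\lesssim1 .$$
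So $[\Phi]_{T_{n_i}^-}\le C_\kappa$ by (13). Similarly $[\Psi]_{T_{n_{i+1}}^+}\le C_\kappa$. Lemma 4, applied to the sequence shifted by $n_i$, gives
$$\int\prod_j\phi_j\circ F_{n_j}\,d\mu_0=\mu_{n_i}(\Phi)\,\mu_{n_{i+1}}(\Psi)+O_\kappa(n^3d^{-n}).$$
Since $n\ge q$, we have $n^3d^{-n}\lesssim q^3d^{-q}$. The induction hypothesis applies to each of the two factors. This proves the $C^2$ estimate.

Now let $\|\phi_j\|_{C^s}\le1$ with $0<s<2$. Take Littlewood–Paley decompositions $\phi_j=\sum_{i\ge0}\phi_{j,i}$, with
$$\|\phi_{j,i}\|_{C^0}\lesssim2^{-is},\qquad\|\phi_{j,i}\|_{C^2}\lesssim2^{i(2-s)}.$$
Expand by multilinearity. Consider a term whose indices $i_0,\dots,i_\kappa$ have sum $I$. By the trivial bound and the $C^2$ estimate, it is $O\big(2^{-sI}\min(1,4^Iq^3d^{-q})\big)$. The total is therefore at most a constant times
$$q^3\sum_{I\ge0}(I+1)^\kappa\,2^{-sI}\min(1,4^Id^{-q})\lesssim q^{\kappa+3}d^{-qs/2}.\qquad∎$$

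## 6. Proof of Theorem C

For parts 1 and 2 we use the standard filtration [PV1, §2]:
$$V_R=\{|x|,|y|\le R\},\quad V_R^+=\{|y|>\max(|x|,R)\},\quad V_R^-=\{|x|>\max(|y|,R)\}.$$
For all large $R$, the map $f^{\pm1}$ sends each of $V_R^\pm$ and $V_R\cup V_R^\pm$ into itself, and its orbits in $V_R^\pm$ tend to infinity. Moreover $G^+-\log|y|$ is bounded and pluriharmonic on $V_R^+$. For $f=(y,y^d-ax)$, the origin is a fixed point with eigenvalues $\pm\sqrt{-a}$.

**Part 1.** Let $Y$ be the set of $x$ for which $(x,0)$ has a bounded backward orbit. It is compact. It contains a neighbourhood of $0$, since the origin is repelling. For $x\in Y$ the backward orbit of $(x,0)$ stays in $V_R$, and for $x\notin Y$ it tends to infinity.

Choose $\psi$ with $\psi(x,0)=|x|^2$ near $Y$. Let $\varphi=dd^c\xi$, where $\xi$ is a test function equal to $1$ on $V_R$. Then $\langle T^+,\varphi\rangle=0$. By dominated convergence,
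$$\langle f^{n*}(\psi T),\varphi\rangle=\int_{\mathbb C}\xi(f^{-n}(x,0))\,dd^c\psi(x,0)\longrightarrow\int_Ydd^c|x|^2>0 .$$

**Part 2.** Choose $\psi$ equal to $1$ on $V_{3R}$, and write $f^n=(x_n,y_n)$. By the filtration, $f^{n*}(\psi T)=dd^c\log|y_n|$ in the interior of $V_{3R}$. Put
$$u_n=\log|y_n|-d^nG^+=(\log|y|-G^+)\circ f^n .$$
These functions are uniformly bounded on $V_R^+$. Since the origin is attracting, $u_n\le C-c'n$ on a small bidisc $\{|x|,|y|<r_0\}$, for some $c'>0$.

Let $\vartheta(x)$ be a smooth positive $(1,1)$-form of integral $1$, supported in $\{|x|<r_0\}$. For a test function $\zeta(y)$ on $\{|y|<3R\}$,
$$\langle f^{n*}(\psi T)-d^nT^+,\zeta\vartheta\rangle=\int u_n\,dd^c\zeta\wedge\vartheta.\tag{15}$$
Let $m_1,m_2$ be smooth radial probability measures with compact supports in $\{|y|<r_0\}$ and $\{R<|y|<2R\}$ respectively. The logarithmic potential $\zeta_1$ of $m_2-m_1$ vanishes for $|y|\ge2R$. For $\zeta=\zeta_1$, the quantity (15) is at least $c'n-C$.

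Let $\zeta_2$ be a test function on $\{|y|<3R\}$ equal to $1$ near $\{|y|\le R\}$. For $\zeta=\zeta_2$, the quantity (15) is $O(1)$. Also $\langle T^+,\zeta_2\vartheta\rangle=1$, because the vertical slices of $T^+$ over $\{|x|<r_0\}$ are probability measures on $\{|y|\le R\}$. So
$$\varphi=\big(\zeta_1-\langle T^+,\zeta_1\vartheta\rangle\,\zeta_2\big)\vartheta$$
has the required properties.

**Part 3.** Let $p(z)=z^d+bz$ with $b\ne0$ small. Its Julia set $J$ is a Jordan curve of zero area bounding the basin $D$ of $0$, and $|p'|\ge3/2$ near $J$. Let $\mu_p$ be the equilibrium measure of $p$.

*The one-dimensional correlation.* Let $\phi$ be a test function equal to $|z|^2$ near $\overline D$, and let $\phi_0=\phi-\mu_p(\phi)$. Put
$$V(z)=\int\log|z-w|\,\phi_0(w)\,d\mu_p(w).$$
The potential of $\mu_p$ is continuous and $\mu_p(\phi_0)=0$. So $V$ is bounded and tends to $0$ at infinity. Using $p^*\mu_p=d\,\mu_p$ and the Poincaré–Lelong formula,
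$$d^n\!\int\phi\cdot(\phi_0\circ p^n)\,d\mu_p=\int\phi_0(w)\sum_{p^n(z)=w}\phi(z)\,d\mu_p(w)=\int(V\circ p^n)\,dd^c\phi .$$
By dominated convergence, this tends to $V(0)\int_Ddd^c|z|^2$.

The number $V(0)$ is the covariance of $\log|w|$ and $|w|^2$. Both are strictly increasing functions of $|w|$, so $V(0)>0$ unless $J$ is a circle centred at $0$. In that case $|w^{d-1}+b|=1$ on the whole circle, which is impossible for $b\ne0$. Thus
$$\int\phi\cdot(\phi_0\circ p^n)\,d\mu_p\sim c\,d^{-n}\quad\text{with }c>0.\tag{16}$$

*Perturbation to Hénon maps.* Let $\hat J$ be the space of two-sided orbits $\zeta=(\zeta_k)$ of $p$ in $J$, and let $\hat\mu$ be the natural extension of $\mu_p$. Let $g_k$ be the inverse branch of $p$ sending $\zeta_{k+1}$ to $\zeta_k$. Fix a small $r_0>0$ and then a small $a_0>0$. For $|a|<a_0$, the map
$$(z_k)\mapsto\big(g_k(z_{k+1}+az_{k-1})\big)$$
is a uniform contraction of $\{\sup_k|z_k-\zeta_k|\le r_0\}$.

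Its fixed point $(z_k(a,\zeta))$ satisfies $z_{k+1}=p(z_k)-az_{k-1}$. It is holomorphic in $a$, continuous in $\zeta$ and shift-equivariant, and it equals $\zeta$ at $a=0$. It determines $\zeta$, since $p$ is expansive on $J$.

For $a\ne0$, the map $\zeta\mapsto(z_{-1},z_0)$ therefore conjugates the shift on $\hat J$ to the restriction of $f_a=(y,p(y)-ax)$ to a compact invariant set. The image of $\hat\mu$ has entropy $\log d$. By [BLS], the equilibrium measure is the only $f_a$-invariant probability measure of entropy $\log d$. So it equals this image.

Put $A_k(a,\zeta)=z_k(a,\zeta)\,\overline{z_k(\bar a,\zeta)}$ and
$$\Gamma_n(a)=\int A_0A_n\,d\hat\mu-\Big(\int A_0\,d\hat\mu\Big)^2 .$$
The $\Gamma_n$ are holomorphic on $\{|a|<a_0\}$ and bounded by a constant $C_0$. For real $a\ne0$, $\Gamma_n(a)$ is the $n$-th autocorrelation of $|y|^2$ for $f_a$. The functions $U_n=\frac1n\log(|\Gamma_n|/C_0)$ are subharmonic and nonpositive. By (16), $U_n(0)\to-\log d$.

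Suppose that $\Gamma_n(a)=O(\theta^n)$ for every $a\in(0,a_0)$, with constants that may depend on $a$. For $0<t<a_0/2$ put $\Sigma_t=[t,a_0/2]$. Let $\varpi_t$ be the harmonic measure at $0$ of the slit disc $\{|a|<a_0/2\}\setminus\Sigma_t$. Then $U_n(0)\le\int_{\Sigma_t}U_n\,d\varpi_t$, and Fatou's lemma gives
$$-\log d\le\varpi_t(\Sigma_t)\log\theta .$$
As $t\to0$ we have $\varpi_t(\Sigma_t)\to1$, so $\theta\ge1/d$. Hence, for $\theta<1/d$, some $f_a$ has autocorrelations that are not $O(\theta^n)$. ∎
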